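\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Char}{Char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the invariance of weighted graded roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akhmechet, Johnson and Krushkal that the weighted graded root is an invariant of a negative definite plumbed $3$-manifold with a spin$^c$ structure. The exponent of $q$ in the weights is determined by the grading and the exponent of $t$, so it requires no separate argument. What remains is read off from one orthogonal projection, which preserves the components of sublevel sets and adds up weights along its fibers. The only substantial result quoted is Neumann's theorem on plumbing moves.
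\end{abstract}

\maketitle

\section{Introduction}

Two invariants of a negative definite plumbed $3$-manifold $Y$ with a spin$^c$ structure $\s$ are built from the same lattice. One is N\'emethi's graded root \cite{Nem05}, which grew out of work of Ozsv\'ath and Szab\'o \cite{OS} on Heegaard Floer homology and encodes the degree zero part of lattice cohomology \cite{Nem08}. The other is the $q$-series $\widehat Z$ of Gukov, Pei, Putrov and Vafa \cite{GPPV}. Akhmechet, Johnson and Krushkal \cite{AJK} combined them by attaching a polynomial in $q$ and $t$ to each vertex of the root. The polynomials depend on an \emph{admissible family} of functions $F$, and for one such family they recover $\widehat Z$. This note gives a simpler proof of their main result, \cite[Theorems 1.1 and 5.9]{AJK}.

\begin{thm}\label{thm:main}
Let $F$ be an admissible family with values in a commutative ring. The weighted graded root $(R,\chi,P_F)$ is an invariant of $(Y,\s)$.

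More precisely, two negative definite plumbing trees for the same oriented $3$-manifold are related by Neumann moves, and spin$^c$ structures that correspond under any such sequence of moves have isomorphic weighted graded roots.
\end{thm}

The second sentence is the sense in which invariance is established in \cite{AJK}. The moves cannot be replaced by an arbitrary diffeomorphism, as Example \ref{ex:conj} shows.

The proof in \cite[Section 5]{AJK} first checks independence of a representative of $\s$. It then follows two normalizing constants through each move, by computations with the plumbing matrices and their inverses, and compares weights along three embeddings of lattices. The bijection between components of sublevel sets is taken from \cite{Nem05, Nem08}. Akhmechet, Johnson and Park \cite{AJP} work with characteristic vectors instead of a representative, and prove an extension to knot complements by an argument of similar structure \cite[Theorem 4.25]{AJP}.

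We also use characteristic vectors and check a single move. Two observations remove most of the work.
\begin{enumerate}
\item The exponents $\eps$ of $q$ and $\theta$ of $t$ satisfy $\eps=h+\theta-\frac12$, where $h$ is the height function defining the root (Lemma \ref{lem:exponent}). So $\eps$ never has to be followed through a move.
\item Either move adds an orthogonal summand $\Z e$ to the lattice, and the weights can be computed directly in this splitting. The projection that forgets $e$ matches components, by one argument for both moves (Lemma \ref{lem:components}). Summing weights over a fiber of this projection amounts to the definition of admissibility (Lemma \ref{lem:weights}).
\end{enumerate}
No matrices appear, and no result of \cite{AJK} or invariance theorem for graded roots is assumed.

Several ingredients have earlier sources. The splitting and the projection are N\'emethi's tools for the unweighted theory \cite[Proposition 4.6]{Nem05}, \cite[Proposition 3.4.2]{Nem08}, and Lemma \ref{lem:components} is an elementary version of his argument for connected components. The two admissibility axioms play the same roles here as in \cite{AJK}. For the canonical class, Lemma \ref{lem:exponent} is a formula of N\'emethi and Nicolaescu \cite{NN}, which Harichurn, N\'emethi and Svoboda \cite{HNS} used to compute the leading exponent of $\widehat Z$ for Seifert manifolds. Exponents of $q$ are compared with Heegaard Floer correction terms in \cite{GPP} and, for weighted graded roots, in the recent preprint \cite{Diff}. We have seen only excerpts of \cite{Diff}, and claim no priority for the identity itself. The contribution here is the resulting proof.

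Sections \ref{sec:plumbing} and \ref{sec:roots} give the definitions and the identity, and Section \ref{sec:invariance} proves the theorem. Sections \ref{sec:series} and \ref{sec:conj} contain a corollary and an example, which the proof does not use.

\section{Negative definite plumbed $3$-manifolds}\label{sec:plumbing}

\subsection{Plumbings and spin$^c$ structures}
Let $\Gamma$ be a tree with vertex set $\V$ of size $s$. A vertex $v$ has degree $\delta_v$ and carries an integer framing $m_v$. Plumbing disk bundles over spheres according to $\Gamma$ gives a $4$-manifold $X$ with boundary $Y$. The lattice $L=H_2(X;\Z)$ has basis $\V$. Its intersection form has $\langle v,v\rangle=m_v$, and the pairing of two distinct vertices is $1$ if they are adjacent and $0$ otherwise. We assume that this form is negative definite, extend it to $L\otimes\Q$, and write
\[
x^2=\langle x,x\rangle,\qquad u=\sum_{v\in\V}v .
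\]
The set of \emph{characteristic vectors} is
\[
\Char(\Gamma)=\{K\in L\otimes\Q \mid \langle K,x\rangle\in x^2+2\Z \text{ for all } x\in L\}.
\]
As usual, its elements are identified with the spin$^c$ structures on $X$, and the cosets $\s=K+2L$ with the spin$^c$ structures on $Y$.

\subsection{Neumann moves}
A move is specified by a set $I\subset\V$, which consists of the two ends of an edge (\emph{type (a)}) or of a single vertex (\emph{type (b)}). The new tree $\Gamma'$ has an extra vertex $e$ of framing $-1$, joined to each vertex of $I$. The framings in $I$ drop by one, and in type (a) the old edge is deleted. Primes will denote data of $\Gamma'$.

\begin{thm}[Neumann \cite{Neu}]\label{thm:Neumann}
Two negative definite plumbing trees give the same oriented $3$-manifold if and only if they are related by finitely many moves of types (a) and (b) and their inverses.
\end{thm}

Both moves are blow-ups, so $X'\cong X\#\overline{\mathbb{CP}}{}^2$. On lattices this is the orthogonal splitting
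\begin{equation}\label{eq:split}
L'=L\oplus\Z e,\qquad e^2=-1,\qquad
v'=\begin{cases} v-e & \text{if } v\in I,\\ v & \text{if } v\notin I.\end{cases}
\end{equation}
Indeed, $e$ and the vectors $v'$ form a basis of $L\oplus\Z e$ whose pairings are those prescribed by $\Gamma'$. It follows that
\[
\Char(\Gamma')=\{K+je \mid K\in\Char(\Gamma),\ j\text{ odd}\}.
\]
Define the projection $p(K+je)=K$. The connected sum takes place away from the boundary, so $K+je$ and $K$ restrict to the same spin$^c$ structure on $Y'\cong Y$. Thus the move carries $\s=K+2L$ to
\[
\s'=K+e+2L'=p^{-1}(\s).
\]

\section{Admissible functions and weighted graded roots}\label{sec:roots}

\subsection{Graded roots}
Regard $\Char(\Gamma)$ as a graph, with an edge from $K$ to $K+2v$ for each $v\in\V$. Define the \emph{height}
\[
h(K)=-\frac{K^2+s}{4},
\]
and for $n\in\Q$ let $S_n$ be the subgraph induced on the vertices with $h\le n$. It is finite because the form is definite. On a coset $\s$, the values of $h$ differ by even integers and have a minimum $h_\s$.

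\begin{defn}
The \emph{graded root} $(R,\chi)$ of $(\Gamma,\s)$ has, in each grading $\chi=i\in\Z_{\ge0}$, one vertex for each component of $S_{h_\s+2i}$ that lies in $\s$. A vertex in grading $i$ is joined to the vertex in grading $i+1$ whose component contains it.
\end{defn}

\subsection{Weights}
The next two definitions are those of \cite{AJK}, written without coordinates.

\begin{defn}
Let $\Ring$ be a commutative ring. Functions $F_d\colon\Z\to\Ring$, $d\ge0$, form an \emph{admissible family} $F$ if
\begin{itemize}
\item[(A1)] $F_2(0)=1$, and $F_2$ vanishes elsewhere;
\item[(A2)] $F_{d+1}(r+1)-F_{d+1}(r-1)=F_d(r)$ for all $d\ge0$ and $r\in\Z$.
\end{itemize}
\end{defn}

Taking $d=1$ in (A2) shows that $F_1(-1)=1$, $F_1(1)=-1$, and $F_1$ vanishes elsewhere.

\begin{defn}\label{def:weights}
For $K\in\Char(\Gamma)$, set
\[
f(K)=\prod_{v\in\V}F_{\delta_v}\big(\langle K-u,v\rangle\big),\qquad
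\theta(K)=\frac{\langle K-u,u\rangle}{2},
\]
\[
\eps(K)=-\frac{(K-u)^2+3s+\sum_v m_v}{4},\qquad
w(K)=f(K)\,q^{\eps(K)}t^{\theta(K)} .
\]
The \emph{weighted graded root} $(R,\chi,P_F)$ is obtained by labelling the vertex given by a component $C$ with $P_F(C)=\sum_{K\in C}w(K)$.
\end{defn}

\begin{lem}\label{lem:exponent}
We have $\eps=h+\theta-\frac12$. Consequently
\begin{equation}\label{eq:weight}
w(K)=f(K)\,q^{h(K)-1/2}\,(qt)^{\theta(K)} .
\end{equation}
\end{lem}

\begin{proof}
A tree has $s-1$ edges, so $u^2=\sum_v m_v+2s-2$. Hence
\[
-4h(K)=K^2+s=(K-u)^2+4\theta(K)+u^2+s=-4\eps(K)+4\theta(K)-2.\qedhere
\]
\end{proof}

\begin{rem}
Here is the translation to the notation of \cite[Definition 5.2]{AJK}. There one fixes $k\in\s$ and works with $x\in L$, which corresponds to $K=k+2x$. Their vector $2Mx+k-Mu$ has entries $\langle K-u,v\rangle$, so $F_{\Gamma,k}(x)=f(K)$. Their constants $\Delta_k$ and $\Theta_k$ are $\eps(k)$ and $\theta(k)$. Their remaining functions are
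\begin{align*}
2\chi_k(x)&=-\langle k,x\rangle-x^2=h(K)-h(k),\\
\theta_k(x)&=\theta(k)+\langle x,u\rangle=\theta(K),\\
\eps_k(x)&=\eps(k)+2\chi_k(x)+\langle x,u\rangle=\eps(K),
\end{align*}
the last equality by Lemma \ref{lem:exponent}. Their sublevel sets are cubical complexes with $1$-skeleta $S_n\cap\s$, so the components agree. Their identification of spin$^c$ structures sends $k$ to $k-e$ in type (a) and to $k+e$ in type (b), so it is $\s\mapsto\s'$.
\end{rem}

\section{Invariance}\label{sec:invariance}

Let $\Gamma'$ be obtained from $\Gamma$ by a move of either type. Since $s'=s+1$, the splitting \eqref{eq:split} gives
\begin{equation}\label{eq:height}
h'(K+je)=h(K)+\frac{j^2-1}{4}.
\end{equation}
So the lowest points over $K$ are $K+e$ and $K-e$, and both have the same height as $K$.

\begin{lem}\label{lem:components}
For every $n$, the projection $p\colon S_n'\to S_n$ induces a bijection on components.
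\end{lem}

\begin{proof}
By \eqref{eq:height}, $p$ maps $S_n'$ onto $S_n$. The fiber over $K\in S_n$ consists of the vectors $K+je$ with $j$ odd and $j^2\le4(n-h(K))+1$, so it is a path. By \eqref{eq:split}, $p$ takes each edge to an edge or a point. Conversely, an edge of $S_n$ from $K$ to $K+2v$ lifts to the edge from $K+e$ to $K+e+2v'=(K+2v)\pm e$, which lies in $S_n'$. Thus two vertices of $S_n'$ are joined by a path if and only if their images are.
\end{proof}

\begin{lem}\label{lem:weights}
Let $K\in\Char(\Gamma)$. Then $w'(K+je)=0$ for $j\ne\pm1$, and
\[
w'(K+e)+w'(K-e)=w(K).
\]
\end{lem}

\begin{proof}
Since $h'(K\pm e)=h(K)$, formula \eqref{eq:weight} leaves only $f$ and $\theta$ to be compared. Put $\ell=K-u$, a vector orthogonal to $e$.

\emph{Type (a).} Here $u'=u-e$, so $K+je-u'=\ell+(j+1)e$. The vertex $e$ contributes the factor $F_2(-j-1)$ to $f'(K+je)$. By (A1), this is $1$ for $j=-1$ and $0$ otherwise. For $j=-1$ the vector $K+je-u'$ is $\ell$, which pairs with $v'$ and $u'$ as it does with $v$ and $u$. The old vertices keep their degrees. Hence $f'(K-e)=f(K)$ and $\theta'(K-e)=\theta(K)$.

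\emph{Type (b)}, with $I=\{v\}$. Here $u'=u$, so $K+je-u'=\ell+je$ and $\theta'(K+je)=\theta(K)$. Let $r=\langle\ell,v\rangle$. The vertices $e$ and $v'=v-e$ contribute
\[
F_1(-j)\,F_{\delta_v+1}(r+j)
\]
to $f'(K+je)$, and every other vertex contributes the same factor as it does to $f(K)$. The displayed product vanishes for $j\ne\pm1$. Its sum over $j=\pm1$ is $F_{\delta_v+1}(r+1)-F_{\delta_v+1}(r-1)$, which by (A2) is the factor $F_{\delta_v}(r)$ of $v$ in $f(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Neumann} it suffices to treat one move. We have $\s'=p^{-1}(\s)$, and $h'_{\s'}=h_\s$ by \eqref{eq:height}. The bijections of Lemma \ref{lem:components} are all induced by $p$, so they respect the inclusions between levels. They therefore give an isomorphism between the graded roots of $(\Gamma',\s')$ and $(\Gamma,\s)$. If $C'$ is the component over $C$, then $C'$ contains $K\pm e$ for every $K\in C$, and Lemma \ref{lem:weights} gives
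\[
P_F(C')=\sum_{K\in C}\big(w'(K+e)+w'(K-e)\big)=P_F(C).\qedhere
\]
\end{proof}

\section{The two-variable series}\label{sec:series}

Only finitely many $K$ have $\eps(K)$ below a given bound. So $P^\infty=\sum_{K\in\s}w(K)$ is a power of $q$ times a power series in $q$ over $\Ring[t^{\pm1}]$. By \cite[Theorem 6.3]{AJK}, the total weight of a level of the root stabilizes to $P^\infty$. Lemma \ref{lem:exponent} gives this at once, together with the level at which each term appears.

\begin{cor}
The sum of the weights in grading $i$ consists of exactly those terms $c\,q^at^b$ of $P^\infty$ for which $a-b+\frac12\le h_\s+2i$. In particular these sums stabilize to $P^\infty$, which is invariant in the sense of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
The sum in question is the sum of $w(K)$ over all $K\in\s$ with $h(K)\le h_\s+2i$. By Lemma \ref{lem:exponent}, only vectors of height $a-b+\frac12$ contribute to $q^at^b$.
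\end{proof}

For example, the monomials $q^{13/2}t$, $q^{13/2}t^{-1}$ and $q^{23/2}$ must first appear at heights $6$, $8$ and $12$. This agrees with the computation for $\Sigma(2,7,15)$ in \cite[Figure 1]{AJK}.

\section{Spin$^c$ conjugation}\label{sec:conj}

It is shown in \cite[Section 8]{AJK} that weighted graded roots can distinguish $\s$ from its conjugate $-\s$. This is why spin$^c$ structures are matched by Neumann moves in Theorem \ref{thm:main}. Subtleties of this kind are discussed in \cite[Appendix A]{AJP}; we give a small example.

\begin{exmp}\label{ex:conj}
Let $\Ring\neq0$, and let $\Gamma$ be a single vertex $v$ with framing $-3$. A characteristic vector is determined by the even integer $r=\langle K-u,v\rangle$, and $w(K)=F_0(r)\,q^{r^2/12}t^{r/2}$. The spin$^c$ structures are the classes of $r$ modulo $6$, and conjugation negates the class. By (A2), $F_0$ is supported on $\{0,\pm2\}$ and $F_0(\pm2)=1$. So the conjugate classes $r\equiv2$ and $r\equiv-2$ have series $q^{1/3}t$ and $q^{1/3}t^{-1}$, and their weighted graded roots differ.

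However, $X$ is the disk bundle of $\mathcal O(-3)\to\mathbb{CP}^1$. Complex conjugation preserves its orientation and acts by $-1$ on $H^2(X;\Z)$. It therefore restricts to an orientation-preserving diffeomorphism of $Y$ that exchanges these two spin$^c$ structures.
\end{exmp}

\begin{thebibliography}{GPPV}

\bibitem[AJK]{AJK} R. Akhmechet, P. K. Johnson and V. Krushkal, \emph{Lattice cohomology and $q$-series invariants of $3$-manifolds}, J. Reine Angew. Math. (2023); arXiv:2109.14139.

\bibitem[AJP]{AJP} R. Akhmechet, P. K. Johnson and S. Park, \emph{Knot lattice homology and $q$-series invariants for plumbed knot complements}, arXiv:2403.14461.

\bibitem[D26]{Diff} \emph{Diffeomorphisms and invariants of plumbed $3$-manifolds}, preprint (2026), arXiv:2612.35845.

\bibitem[GPP]{GPP} S. Gukov, S. Park and P. Putrov, \emph{Cobordism invariants from BPS $q$-series}, Ann. Henri Poincar\'e \textbf{22} (2021).

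\bibitem[GPPV]{GPPV} S. Gukov, D. Pei, P. Putrov and C. Vafa, \emph{BPS spectra and $3$-manifold invariants}, J. Knot Theory Ramifications \textbf{29} (2020).

\bibitem[HNS]{HNS} S. Harichurn, A. N\'emethi and J. Svoboda, \emph{$\Delta$ invariants of plumbed manifolds}, SIGMA \textbf{21} (2025), 091; arXiv:2412.02042.

\bibitem[N05]{Nem05} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed $3$-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[N08]{Nem08} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem[NN]{NN} A. N\'emethi and L. I. Nicolaescu, \emph{Seiberg--Witten invariants and surface singularities}, Geom. Topol. \textbf{6} (2002), 269--328.

\bibitem[Neu]{Neu} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

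\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\end{thebibliography}

\end{document}
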